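\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title[Type II blow-up in critical thin-film equations]{Type II blow-up in critical thin-film equations with nonlinear mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the unstable thin-film equation with mobility $\rho^n$ at the mass-critical exponent. Self-similar blow-up profiles are known to exist for $n<3/2$ and not to exist for $n\ge3/2$, a range containing the Navier-slip and no-slip cases. We prove that for $n\ge3/2$ every finite-time blow-up is strictly faster than self-similar, with an explicit logarithmic correction, and that along a sequence of times the solution resolves into droplets of exactly critical mass. We also show that finite-time blow-up does occur, for every supercritical mass and every $0<n\le17/4$. For $5/2<n\le17/4$ we determine the order of the lifespan near the critical droplet, which obeys the Landau--Levich law.
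\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the singularities of non-negative solutions to
\begin{equation}\label{eq:main}
\partial_t\rho=-(\rho^n\rho_{xxx})_x-(\rho^{n+2}\rho_x)_x,\qquad n>0,
\end{equation}
posed on $\Omega=\R$ or on $\Omega=\T=\R/\mathbb Z$. In lubrication theory $\rho$ is the height of a liquid film, and $n=3$ and $n=2$ correspond to no slip and to Navier slip at the substrate. The mass $M=\int\rho$ is conserved, and the equation is invariant under the mass-preserving dilations $\rho\mapsto\lambda\rho(\lambda x,\lambda^{n+4}t)$. We write $H(t)=\|\rho(t)\|_{L^\infty}$. A blow-up at time $T<\infty$ is of \emph{type I} if $(T-t)H(t)^{n+4}$ stays bounded, as it does for self-similar solutions, and of \emph{type II} otherwise.

Equation~\eqref{eq:main} is the critical member of the family
\[
\partial_t\rho=-(\rho^n\rho_{xxx})_x-(\rho^{m}\rho_x)_x .
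\]
Revising a conjecture of Hocherman and Rosenau~\cite{HR}, Bertozzi and Pugh~\cite{BP98} proved boundedness for $m<n+2$ and conjectured that blow-up is possible for $m\ge n+2$. They confirmed this for $n=1$ in~\cite{BP00}, using the second moment of compactly supported solutions with negative energy. Chugunova, Pugh and Taranets~\cite{CPT} extended the moment argument to a set of exponents which meets the critical line in $1\le n<2$, and named the whole range $0<n<3$ as the goal; see also~\cite{CT}. Periodic blow-up was observed numerically in~\cite{LP02}. A proof of the blow-up part of the conjecture for power laws is announced in~\cite{EPJ}. We know that paper only through its abstract, which gives no range of exponents and mentions neither rates nor profiles. For linear mobility, sharp thresholds are available in one and several dimensions~\cite{WBB,LW,CEFF,Bian1,Bian2}.

What is known about the nature of the singularities rests on self-similar solutions. Witelski, Bernoff and Bertozzi~\cite{WBB} identified the critical mass and computed self-similar blow-up for $n=1$. Slep\v cev and Pugh~\cite{SP} proved that compactly supported self-similar blow-up solutions with zero contact angle exist for $0<n<3/2$ and do not exist for $n\ge3/2$; see~\cite{EGK,S09} for further profiles and their stability. For $n>3/2$, Dallaston~\cite{Dal} showed by matched asymptotics how the profiles of the supercritical equation degenerate as $m\downarrow n+2$. These works leave open how solutions of~\eqref{eq:main} blow up when $n\ge3/2$, and whether they blow up at all in the two physical cases $n=2,3$.

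Setting $q=\rho_{xx}+\rho^3/3$, Eq.~\eqref{eq:main} reads $\partial_t\rho=-(\rho^nq_x)_x$. It is a gradient flow, with free energy and dissipation
\[
\mf[\rho]=\int\Big(\frac12\rho_x^2-\frac1{12}\rho^4\Big)\dd x,\qquad
\md[\rho]=\int_{\{\rho>0\}}\rho^nq_x^2\dd x .
\]
Carrillo, Esposito, Falc\'o and Fern\'andez-Jim\'enez~\cite{CEFF} use this structure to prove global existence for linear mobility. They compare the two parts of $\mf$ through dilations and a sharp Gagliardo--Nirenberg inequality, and they obtain estimates by differentiating $\mf$ along an auxiliary flow, the flow interchange of~\cite{MMS}. We use the same comparison beyond the threshold, with two estimates that are localised at a peak of the solution and can be read in terms of auxiliary flows.

The first flow is the dilation of a single peak. It yields $\md\ge c|\mf|^{(n+7)/3}$ at sufficiently negative energies when $n\le17/4$, and thus blow-up without any moment. The idea of deducing blow-up from a superlinear inequality between energy and dissipation is taken from Winkler's work on the Keller--Segel system~\cite{Win}.

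The second flow is the fast diffusion $\partial_s\rho=(\sqrt\rho)_{xx}$, which is generated by the entropy $\int\rho^{3/2-n}$. This entropy goes back to~\cite{BBDK,BBD}, and it is known from~\cite{BBD} that supports cannot shrink when $n\ge3/2$; see~\cite{Ber} for local entropy estimates. We prove a scale-invariant version of this property. A peak of height $H$ which collapses in time $\Lambda H^{-(n+4)}$ must leave behind a film of mass at least $c(1+\Lambda)^{-2/(2n-3)}$. For $n=3$ this is the exponent $2/3$ of Landau and Levich~\cite{LL}. A type I blow-up would leave a fixed amount of mass at each of infinitely many scales, which is impossible. At $n=3/2$ the argument gives a log-log correction, similar in form to that of the critical Schr\"odinger equation~\cite{MR}.

Several questions remain open. For $n>17/4$ we prove that solutions with sufficiently negative energy are unbounded, but we do not decide whether this happens in finite time. We do not determine the exact blow-up rate, and we identify the profile only along a sequence of times. The case of exactly critical mass is not treated.

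Section~\ref{sec:results} contains the statements and some preliminary estimates. In Section~\ref{sec:energy} we compare the energy with its dissipation and prove blow-up. Solutions are constructed in Section~\ref{sec:existence}, and Section~\ref{sec:rate} deals with the rate, the profile and the lifespan.

\section{Main results and preliminaries}\label{sec:results}

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $n$ and on an upper bound for the mass. We write $\mf_I$ for the integral defining $\mf$ restricted to a set $I$, and we put $\md[\rho]=+\infty$ if $\rho\notin H^3_{loc}(\{\rho>0\})$. For $n\ge3/2$ the entropy density is
\[
G(z)=\frac{z^{3/2-n}}{n-3/2}\quad(n>3/2),\qquad G(z)=-\log z\quad(n=3/2),
\]
with $G(0)=+\infty$. Initial data are non-negative functions $\rho_0\in H^1(\Omega)\cap L^1(\Omega)$ of mass $M>0$.

\begin{defn}[Solution]\label{def:sol}
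A solution to~\eqref{eq:main} on $[0,T)$ is a non-negative $\rho\in C([0,T);L^1\cap L^\infty(\Omega))$, smooth on $\{\rho>0,\ t>0\}$, with $\rho(0)=\rho_0$, $\rho(t)\in H^1(\Omega)$ and $\int\rho(t)=M$, such that for all $0\le s<t<T$:
\begin{enumerate}[label=$\roman*)$]
\item for every $\varphi\in C^1_c(\Omega)$,
\[
\int\varphi\,(\rho(t)-\rho(s))\dd x=\int_s^t\!\!\int_{\{\rho>0\}}\rho^nq_x\varphi_x\dd x\dd\tau;
\]
\item $\mf[\rho(t)]+\int_0^t\md[\rho(\tau)]\dd\tau\le\mf[\rho_0]$;
\item if $n\ge3/2$, then for every $r>0$ and every $\zeta\in C^2_c(\Omega)$ with
\begin{equation}\label{eq:zeta}
0\le\zeta\le1,\qquad|\zeta_x|\le r^{-1},\qquad|\zeta_{xx}|\le r^{-2},
\end{equation}
and $\rho(s)>0$ on the support of $\zeta$,
\[
\int\zeta^4G(\rho(t))\dd x\le\int\zeta^4G(\rho(s))\dd x+C_n\int_s^t\!\!\int\big(\rho^{11/2}+r^{-4}\rho^{3/2}\big)\dd x\dd\tau,
\]
where $C_n$ is the constant of Lemma~\ref{lem:entropy}.
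\end{enumerate}
The solution is \emph{maximal} if $T=\infty$ or $\sup_{t<T}H(t)=\infty$.
\end{defn}

Positive classical solutions on $\T$ have these properties. No uniqueness is assumed: Theorems~\ref{thm:blowup}--\ref{thm:life} apply to every maximal solution.

The \emph{critical droplet} $Q$ is the even solution of $Q''+Q^3/3=1/12$ with $Q(0)=1$, taken on the interval $(-\ell,\ell)$ between its first zeros and extended by zero. It satisfies $(Q')^2=(Q-Q^4)/6$ and $\mf[Q]=0$, and its mass is
\[
M_c=2\pi\sqrt{2/3}.
\]
We write $Q_\lambda(x)=\lambda Q(\lambda x)$, which we also regard as a function on $\T$ if $\lambda>2\ell$. Then
\begin{equation}\label{eq:data}
\mf[\alpha Q_\lambda]=-\tfrac12\alpha^2(\alpha^2-1)\lambda^3\|Q'\|_{L^2}^2 .
\end{equation}

The first statement is essentially known, cf.~\cite{BF,BP98,WBB,CPT}. We prove it because we need property $iii)$.

\begin{thm}[Existence]\label{thm:exist}
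For every $n>0$ and every initial datum there is a maximal solution. If $M<M_c$, every maximal solution is global and bounded. Every maximal solution with $T<\infty$ satisfies $H(t)\ge c(T-t)^{-1/(n+4)}$ for $t$ close to $T$.
\end{thm}

\begin{thm}[Blow-up]\label{thm:blowup}
There is $K\ge0$, depending on $n$ and on an upper bound for the mass, with $K=0$ if $\Omega=\R$, such that every maximal solution with $M>M_c$ and $\mf[\rho_0]<-K$ has the following properties.
\begin{enumerate}[label=$(\arabic*)$]
\item If $0<n\le17/4$, then $T\le C|\mf[\rho_0]|^{-(n+4)/3}$.
\item If $n>17/4$, then $\int_0^TH(t)^{17/2-2n}\dd t\le C|\mf[\rho_0]|^{3/2-n}$. In particular, $\rho$ is unbounded.
\end{enumerate}
\end{thm}

By~\eqref{eq:data} such data exist for every $M>M_c$, and by approximation they can be chosen smooth and positive. Our main result describes the singularities.

\begin{thm}[Blow-up is of type II]\label{thm:typeII}
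Let $n\ge3/2$ and let $\rho$ be a maximal solution, of any mass, with $T<\infty$. Then
\begin{align*}
\limsup_{t\uparrow T}\frac{(T-t)H(t)^{n+4}}{|\log(T-t)|^{n-3/2}}&=\infty&&\text{if }n>3/2,\\
\limsup_{t\uparrow T}\frac{(T-t)H(t)^{n+4}}{\log|\log(T-t)|}&\ge c&&\text{if }n=3/2.
\end{align*}
\end{thm}

The range of exponents is optimal, since for $n<3/2$ the solutions of~\cite{SP} blow up with $(T-t)H(t)^{n+4}$ constant.

\begin{thm}[Resolution into critical droplets]\label{thm:profile}
Under the assumptions of Theorem~\ref{thm:typeII} there are times $t_j\to T$, an integer $1\le N\le M/M_c$, numbers $1=a_1\ge\dots\ge a_N>0$ and points $x_j^i\in\Omega$ such that, with $H_j=H(t_j)$,
\[
\Big\|\rho(t_j)-\sum_{i=1}^NQ_{a_iH_j}(\cdot-x_j^i)\Big\|_{L^\infty}=o(H_j),\qquad\mf[\rho(t_j)]=o(H_j^3).
\]
The supports of the droplets overlap in a length $o(1/H_j)$.
\end{thm}

\begin{thm}[Lifespan near the critical mass]\label{thm:life}
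Let $n>3/2$. There are $\mu_*,c,C>0$, depending only on $n$, such that the following holds for maximal solutions of mass $M_c+\mu$ with $0<\mu\le\mu_*$.
\begin{enumerate}[label=$(\arabic*)$]
\item If $\mf[\rho_0]\le0$ and $H(0)\ge4M_c$, then $T\ge c\,\mu^{3/2-n}H(0)^{-(n+4)}$.
\item If $5/2<n\le17/4$ and $\rho_0=(1+\mu/M_c)Q_\lambda$ with $\mu\lambda^3\ge C$, then
\[
c\,\mu^{3/2-n}\lambda^{-(n+4)}\le T\le C\mu^{3/2-n}\lambda^{-(n+4)}.
\]
\end{enumerate}
\end{thm}

\begin{rem}
The exponent $17/4$ is sharp for the bound in Theorem~\ref{thm:blowup}\,(1). Indeed, take $\rho_0=(1+\mu/M_c)Q_\lambda$ and let $\lambda\to\infty$, choosing $\mu$ so that the energy equals a fixed negative number. Then $\mu$ is comparable to $\lambda^{-3}$, and Theorem~\ref{thm:life}\,(1) gives $T\ge c'\lambda^{2n-17/2}$. This diverges when $n>17/4$.
\end{rem}

\subsection{Preliminaries}
In one dimension the sharp Gagliardo--Nirenberg inequality is due to Sz.-Nagy~\cite{Nagy}, see also~\cite{WBB}.

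\begin{lem}[Sz.-Nagy inequality]\label{lem:nagy}
Every non-negative $w\in H^1(\R)\cap L^1(\R)$ satisfies
\[
\frac1{12}\int w^4\dd x\le\frac{\|w\|_{L^1}^2}{M_c^2}\cdot\frac12\int w_x^2\dd x .
\]
\end{lem}

We also need the H\"older estimate of Bernis and Friedman~\cite{BF} in a scale-invariant form. Set $H_*=\max\{1,2M,\mf[\rho_0]_+^{1/3}\}$.

\begin{lem}[Continuity at the natural scale]\label{lem:holder}
Let $\rho$ be a solution, $\lambda\ge H_*$ and $0\le s<t<T$.
\begin{enumerate}[label=$(\arabic*)$]
\item If $H(s)\le\lambda$, then $\|\rho_x(s)\|_{L^2}^2+\int_0^s\md[\rho]\dd\tau\le C\lambda^3$.
\item If $H\le\lambda$ on $[s,t]$, then $\|\rho(t)-\rho(s)\|_{L^\infty}\le C\lambda\big(\lambda^{n+4}(t-s)\big)^{1/8}$.
\item If $H(s)\le\lambda$ and $H(t)\ge2\lambda$, then $[s,t]$ contains an interval of length at least $c\lambda^{-(n+4)}$ on which $\lambda\le H\le2\lambda$.
\end{enumerate}
The same holds for positive classical solutions of $\partial_t\rho=-(f(\rho)q_x)_x$ on a circle of length at least one, if $0<f(z)\le z^n$ and $f(\rho)$ replaces $\rho^n$ in $\md$.
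\end{lem}

\begin{proof}
Part (1) follows from $ii)$ and $\int\rho^4\le\lambda^3M$. In (2) we may assume that $\theta=\lambda^{n+4}(t-s)\le1$. Test $i)$ with a mollifier of width $l\le1$ centred at $x$. By (1) and the Cauchy--Schwarz inequality,
\[
|\rho(x,t)-\rho(x,s)|\le C\lambda\big((l\lambda)^{1/2}+(l\lambda)^{-3/2}\theta^{1/2}\big),
\]
and we choose $l\lambda=\theta^{1/4}$. For (3), apply (2) with $2\lambda$ on a subinterval along which $H$ passes from $\lambda$ to $2\lambda$ without leaving $[\lambda,2\lambda]$.
\end{proof}

\section{Properties of the energy functional}\label{sec:energy}

In this section time is frozen, $\rho\in H^1\cap L^1$ is non-negative, and $H=\|\rho\|_{L^\infty}$.

\begin{lem}[Truncated Sz.-Nagy inequality]\label{lem:trunc}
Let $\rho$ have mass $m>0$ on $\Omega$, with $H\ge2m$, and let $b\ge\inf\rho$. Then $\|\rho_x\|_{L^2}^2\ge H^3/(6m)$ and
\begin{equation}\label{eq:trunc}
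\frac1{12}\int\rho^4\dd x\le\bigg(\frac{\|(\rho-b)_+\|_{L^1}^2}{M_c^2}+\frac{4bm^2}H\bigg)\frac12\int\rho_x^2\dd x .
\end{equation}
\end{lem}

\begin{proof}
Since $\inf\rho\le m\le H/2$, we have
\[
\tfrac23(1-2^{-3/2})H^{3/2}\le\int\rho^{1/2}|\rho_x|\dd x\le m^{1/2}\|\rho_x\|_{L^2},
\]
which gives the first claim. The function $w=(\rho-b)_+$ vanishes somewhere if $\Omega=\T$, so Lemma~\ref{lem:nagy} applies to it in both settings. Moreover $\rho^4\le w^4+4b\rho^3$, and $\frac13b\int\rho^3\le\frac13bH^2m\le2bm^2H^{-1}\|\rho_x\|_{L^2}^2$.
\end{proof}

\begin{cor}[Lower bound for the free energy]\label{cor:lower}
If $\rho$ has mass $m$ and $H\ge4M_c^2m$, then $\frac1{12}\int\rho^4\le\frac{m^2}{2M_c^2}\int\rho_x^2$. Consequently, every $\rho$ of mass at most $M$ satisfies
\[
\mf[\rho]\ge-\tfrac16(M-M_c)_+H^3-C .
\]
\end{cor}

\begin{proof}
Take $b=\inf\rho$ in~\eqref{eq:trunc} and use $\|(\rho-b)_+\|_{L^1}^2=(m-b)^2\le m^2-mb$. This proves the first claim. It implies $\mf\ge0$ if $m\le M_c$, and $\mf\ge-\frac1{12}(1-M_c^2/m^2)H^3m\ge-\frac16(m-M_c)H^3$ if $m>M_c$. When $H<4M_c^2m$ we simply have $\mf\ge-H^3m/12\ge-C$.
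\end{proof}

\subsection{Dilation of a single peak}
The variation of $\mf$ under a deformation of space is given by the stress
\begin{equation}\label{eq:S}
S=\frac12\rho_x^2-\rho\rho_{xx}-\frac14\rho^4=\frac12\rho_x^2-\rho q+\frac1{12}\rho^4,\qquad S_x=-\rho q_x .
\end{equation}
The quantities $q$ and $S$ are the two first integrals of the steady problem, cf.~\cite{LP00}. For smooth positive periodic $\rho$ one has $\int S=3\mf[\rho]$, which expresses that $\mf$ has degree three under dilations. This identity localises exactly. If $\md[\rho]<\infty$ and the interval $I$ is a component of $\{\rho>b\}$ with $b>0$, then $\chi=1-(b/\rho)^{3/2}$ vanishes at the ends of $I$, and an integration by parts gives
\begin{equation}\label{eq:virial}
\int_I\chi S\dd x=3\mf_I[\rho]+\frac14b^{3/2}\int_I\rho^{5/2}\dd x .
\end{equation}

We call $\nu$ \emph{admissible} if $\nu\ge\max\{2,n-1/2\}$, with $\nu>2$ when $n=5/2$. Constants may now depend on $\nu$ as well. For $0<\eps\le1$, admissibility gives
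\begin{equation}\label{eq:adm}
\int_0^6(\eps+y^2)^{2-n}\dd y+\int_\eps^1z^{3/2-n}\dd z\le C\eps^{2-\nu}.
\end{equation}

\begin{lem}[Energy of a peak]\label{lem:peak}
Let $\nu$ be admissible, and let $\rho$ have mass at most $M$ on a circle of length $L$, or on $\R$ with $L=\infty$. Let $0<\eps\le1/48$, and let $I$ be a component of $\{\rho>\eps\lambda\}$ with $\max_I\rho=\rho(x_0)=\lambda$. There are constants $c_0,C_0>0$ such that, if
\[
\md[\rho]\le c_0\,\eps^\nu\lambda^{n+7}\qquad\text{and}\qquad\lambda L\ge C_0,
\]
then $I$ is an interval, $S(x_0)\ge-\eps\lambda^4$, and
\begin{equation}\label{eq:peak}
3\mf_I[\rho]\ge\frac14S(x_0)_+\,\big|I\cap\{\rho\ge\lambda/2\}\big|-C\eps\lambda^3\int_I\rho\dd x .
\end{equation}
\end{lem}

\begin{proof}
The statement is invariant under dilations, so we take $\lambda=1$. Note that $\rho$ is $C^2$ near $\bar I$. Put $\kappa=q(x_0)$. Since $x_0$ is a maximum point, $\kappa\le1/3$ and $S(x_0)=1/12-\kappa$. Let $J$ be the component of $\{x\in I:|q-\kappa|<1/48\}$ containing $x_0$.

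\textbf{Step 1:} Size of $J$. We claim that
\begin{equation}\label{eq:J}
|J|\le C,\qquad\int_J\rho^{2-n}\dd x\le C\eps^{2-\nu}.
\end{equation}
Should $J$ be the whole circle, we cut it at $x_0$ in the following argument.

\textit{Case I: $\kappa\ge1/24$.} On $J$ we have $1/48<q<1/2$. Hence $|\rho_{xx}|\le1/2$, and $\rho_{xx}\ge1/64$ wherever $\rho<1/4$. Let $B$ be a component of $J\cap\{\rho<1/4\}$, and let $x_B$ minimise $\rho$ on $\bar B$. Convexity gives $\rho\ge\eps+(x-x_B)^2/128$ on $B$. Thus $|x-x_B|\le6$ on $B$, and $\int_B\rho^{2-n}\le C\eps^{2-\nu}$ by~\eqref{eq:adm}.

Between two such components $\rho$ has a local maximum point $z$. There $\rho(z)^3\ge3q(z)>1/16$, so $\rho(z)>3/8$. By Taylor's formula, an interval of length one around $z$, on which $\rho>1/4$, separates the two components. Since $|\{\rho\ge1/4\}|\le4M$, there are at most $4M+1$ components, and~\eqref{eq:J} follows.

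\textit{Case II: $\kappa<1/24$.} Now $q<1/16$ on $J$ and $\rho_{xx}(x_0)<0$. On any interval $(x_0,x)\subset J$ where $\rho_x<0$,
\[
\frac12\rho_x(x)^2=\int_{x_0}^x\Big(q-\frac{\rho^3}3\Big)\rho_x\dd y\ge\int_{\rho(x)}^1\Big(\frac{z^3}3-\frac1{16}\Big)\dd z\ge\frac{1-\rho(x)}{48}.
\]
Therefore $\rho_x$ does not vanish again in $J$ to the right of $x_0$, and the same holds to the left. Taking $z=\rho$ as the variable of integration and using $|\rho_x|\ge\sqrt{(1-z)/24}$ and~\eqref{eq:adm}, we obtain~\eqref{eq:J}.

\textbf{Step 2:} Oscillation of $q$ and $S$. We choose $C_0$ larger than the bound for $|J|$, so that $J$ is an interval. By~\eqref{eq:S}, \eqref{eq:J} and $\rho\ge\eps$, on $\bar J$ we have
\[
|S-S(x_0)|^2\le\md\int_J\rho^{2-n}\dd x\le Cc_0\eps^2,\qquad
|q-\kappa|^2\le\md\int_J\rho^{-n}\dd x\le Cc_0 .
\]
Fix $c_0$ so that these bounds give $|S-S(x_0)|\le\eps/2$ and $|q-\kappa|\le1/96$. Then no endpoint of $J$ can lie in $I$, that is, $J=I$. At an endpoint of $I$ we have $\rho=\eps$ and $q\le1/2$, so $S\ge-\eps/2$ by~\eqref{eq:S}. Hence $S(x_0)\ge-\eps$.

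\textbf{Step 3:} Conclusion. In Case I we have $S\ge S(x_0)_+-\frac32\eps$ on $I$. Moreover $\rho\ge3/4$ on $[x_0-1,x_0+1]$, so that $|I|\le C\le C\int_I\rho$. In Case II we have $S(x_0)>1/24$, and so $S\ge S(x_0)/2$ on $I$. In both cases~\eqref{eq:peak} follows from~\eqref{eq:virial} with $b=\eps$, because $0\le\chi\le1$ on $I$ and $\chi\ge1/2$ where $\rho\ge1/2$.
\end{proof}

\subsection{Energy versus dissipation}
We now add up the peaks, cutting each one at its own level. Put $\sigma=(n+7)/3$, and note that $\sigma$ is admissible exactly when $n\le17/4$.

\begin{prop}[Lower bound for the dissipation]\label{prop:diss}
Let $\rho$ have mass $M>M_c$ on $\Omega$, and set $\mu=\min\{M-M_c,1/48\}$. There is $K\ge0$, equal to zero if $\Omega=\R$, such that $A=-\mf[\rho]>K$ implies
\begin{align}
\md[\rho]&\ge c\,\mu^{\nu-\sigma}A^\sigma&&\text{if }n\le17/4\text{ and }\nu\le\sigma\text{ is admissible},\label{eq:dissA}\\
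\md[\rho]&\ge c\,A^{n-1/2}H^{17/2-2n}&&\text{if }n>17/4.\label{eq:dissB}
\end{align}
\end{prop}

\begin{proof}
Both inequalities are invariant under dilations, so on $\R$ it also suffices to treat large $A$. If $n>17/4$ we take $\nu=n-1/2$. Let $a=\gamma A$ with $\gamma>0$ small, and let $\lambda_0=(a/\mu)^{1/3}$.

\textbf{Step 1:} Selection of peaks. Suppose $I_1,\dots,I_{i-1}$ have been chosen. Let $\lambda_i=\rho(x_i)$ be the maximum of $\rho$ outside their union. We stop if there is no such point or if $\lambda_i\le\lambda_0$. Otherwise we set
\[
\eps_i=a/\lambda_i^3<\mu,\qquad b_i=\eps_i\lambda_i=a/\lambda_i^2,
\]
and let $I_i$ be the component of $\{\rho>b_i\}$ containing $x_i$. The levels $b_i$ are non-decreasing, so $I_i$ is disjoint from its predecessors and $\max_{I_i}\rho=\lambda_i$. The process ends, because $\rho$ is uniformly continuous and integrable.

\textbf{Step 2:} Summation. Suppose that the claimed inequality fails with $c=c_0\gamma^\sigma$ in~\eqref{eq:dissA}, or with $c=c_0\gamma^\nu$ in~\eqref{eq:dissB}. Then, for every $i$,
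\[
\md[\rho]\le c_0\,a^\nu\lambda_i^{3(\sigma-\nu)}=c_0\,\eps_i^\nu\lambda_i^{n+7}.
\]
Here we use $\lambda_i\ge\lambda_0$ in the first case and $\lambda_i\le H$ in the second. If $\gamma A$ is large enough, then $\lambda_0\ge C_0$, and Lemma~\ref{lem:peak} yields $\sum_i\mf_{I_i}[\rho]\ge-Ca$.

Let $\tilde\rho$ be equal to $b_i$ on $I_i$ and to $\rho$ elsewhere. It belongs to $H^1$, is bounded by $\lambda_0$ and has mass at most $M$. Corollary~\ref{cor:lower} gives $\mf[\tilde\rho]\ge-C(\mu\lambda_0^3+1)=-C(a+1)$. Since $\mf_{I_i}[\tilde\rho]\le0$,
\[
-A=\mf[\rho]\ge\mf[\tilde\rho]+\sum_i\mf_{I_i}[\rho]\ge-C(\gamma A+1),
\]
with $C$ independent of $\gamma$. Choosing first $\gamma$ small and then $K$ large, we reach a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
The function $Y(t)=|\mf[\rho_0]|+\int_0^t\md[\rho]\dd\tau$ is locally absolutely continuous, and $K<Y(t)\le-\mf[\rho(t)]$ by $ii)$. If $n\le17/4$, then~\eqref{eq:dissA} gives $Y'\ge c\mu^{\nu-\sigma}Y^\sigma$ almost everywhere. Integrating,
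\begin{equation}\label{eq:Tupper}
T\le C\mu^{\sigma-\nu}|\mf[\rho_0]|^{1-\sigma}\qquad\text{for every admissible }\nu\le\sigma .
\end{equation}
The choice $\nu=\sigma$ proves (1). If $n>17/4$, we integrate $Y^{1/2-n}Y'\ge cH^{17/2-2n}$ instead.
\end{proof}

\section{Existence of solutions via a regularised mobility}\label{sec:existence}

Following~\cite{BF}, for $\eta>0$ we consider on a circle the equation
\begin{equation}\label{eq:reg}
\partial_t\rho=-(f_\eta(\rho)q_x)_x,\qquad f_\eta(z)=\frac{z^n}{1+\eta z^{-4}} .
\end{equation}
We use two consequences of Schauder theory, as in~\cite{BF}. First, smooth positive data give a smooth solution, which can be continued as long as it stays bounded away from zero and bounded in $C^{1/2,1/8}_{x,t}$. Second, in a region of space-time where $t>0$ and such bounds hold, all derivatives obey interior estimates that are uniform for $\eta\le1$.

\subsection{Flow interchange}
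For the mobility $\rho^n$, the gradient flow of $\int G(\rho)$ is $\partial_s\rho=(2n-1)(\sqrt\rho)_{xx}$. The derivative of the entropy along~\eqref{eq:main} equals the derivative of $\mf$ along this flow, and the Dirichlet energy contributes a perfect square. The next lemma shows that this square absorbs the errors made by localising. Set
\[
G_\eta(z)=G(z)+\frac{\eta\,(n-1/2)}{(n+5/2)(n+7/2)}\,z^{-n-5/2}.
\]

\begin{lem}[Local entropy estimate]\label{lem:entropy}
Let $n\ge3/2$ and $\eta\ge0$. Let $\rho$ be a positive smooth solution of~\eqref{eq:reg}, and let $\zeta$ satisfy~\eqref{eq:zeta}. There is $C_n$, depending only on $n$, such that
\[
\frac{\mathrm d}{\mathrm dt}\int\zeta^4G_\eta(\rho)\dd x\le C_n\int\big(\rho^{11/2}+r^{-4}\rho^{3/2}\big)\dd x .
\]
\end{lem}

\begin{proof}
Write $w=\sqrt\rho$, $\phi=\zeta^4$ and $k=2n-1$. Then $f_\eta G_\eta''\rho_x=kw_x$ and $f_\eta G_\eta'=-g(w)$, where
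\[
g(w)=w\,\frac{w^8+\beta\eta}{w^8+\eta},\qquad\beta=\frac{n-1/2}{n+7/2}\in(0,1).
\]
One checks that $0\le g\le w$ and $0\le g'\le3$. Integrating by parts twice,
\[
\frac{\mathrm d}{\mathrm dt}\int\phi G_\eta(\rho)\dd x=-\int q\,\big[k\phi w_{xx}+(k-g'(w))\phi_xw_x-\phi_{xx}g(w)\big]\dd x,
\]
with $q=2ww_{xx}+2w_x^2+w^6/3$. Define
\[
X^2=\int\zeta^4ww_{xx}^2\dd x,\quad Z^2=r^{-2}\!\int\zeta^2ww_x^2\dd x,\quad R^2=\int(w^{11}+r^{-4}w^3)\dd x .
\]
The leading term is $-2kX^2$. With $P(w)=2g(w)-\frac43kw$, the terms cubic in the derivatives of $w$ add up to
\begin{align*}
-2\int w_x^2\big[k\phi w_{xx}+(k-g')\phi_xw_x\big]\dd x&=\int\phi_xP'(w)w_x^3\dd x\\
&=-\int P(w)\big(\phi_{xx}w_x^2+2\phi_xw_xw_{xx}\big)\dd x .
\end{align*}
As $|P(w)|\le Cw$, all terms other than the leading one are bounded by a constant times the integral of
\[
\phi w^6|w_{xx}|+|\phi_x|\,|w_x|\big(w|w_{xx}|+w^6\big)+|\phi_{xx}|\big(w^2|w_{xx}|+ww_x^2+w^7\big).
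\]
We have $|\phi_x|\le4\zeta^3/r$ and $|\phi_{xx}|\le16\zeta^2/r^2$. By the Cauchy--Schwarz inequality this integral is at most $C(XR+XZ+ZR+Z^2+R^2)$. Finally,
\[
Z^2=-r^{-2}\int\Big(\frac12\zeta^2w^2w_{xx}+\zeta\zeta_xw^2w_x\Big)\dd x\le\frac12XR+ZR,
\]
so that $Z^2\le XR+R^2$. Young's inequality now bounds the errors by $X^2+C_nR^2$.
\end{proof}

\subsection{Convergence of the approximation}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $\Omega_k=\T$ if $\Omega=\T$. If $\Omega=\R$, let $\Omega_k$ be the circle $[-k/2,k/2)$. Choose smooth positive periodic data $\rho_{0,k}$ with $\|\rho_{0,k}-\rho_0\|_{H^1\cap L^1(\Omega_k)}\to0$, and let $\rho_k$ solve~\eqref{eq:reg} with $\eta=1/k$. These solutions conserve mass and satisfy the energy identity.

\textbf{Step 1:} Positivity. Suppose that $\rho_k$ is bounded on a bounded time interval. By Lemma~\ref{lem:holder} it is bounded in $H^1$ and in $C^{1/2,1/8}_{x,t}$. Let $\Phi''=1/f_\eta$ with $\Phi(1)=\Phi'(1)=0$. Then $\Phi\ge0$ and
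\[
\frac{\mathrm d}{\mathrm dt}\int\Phi(\rho_k)\dd x=\int\big(-\rho_{k,xx}^2+\rho_k^2\rho_{k,x}^2\big)\dd x
\]
is bounded above. Since $\Phi(z)\ge c\eta z^{-n-2}$ for small $z$, and $\rho_k$ is bounded in $C^{1/2}_x$, it stays away from zero. Hence $\rho_k$ exists as long as it is bounded.

\textbf{Step 2:} Compactness. For large integers $N$, let $\tau_k(N)\in(0,\infty]$ be the first time at which $\|\rho_k\|_{L^\infty}=N$. Along a subsequence, $\tau_k(N)\to\tau(N)$ for every $N$. Lemma~\ref{lem:holder}\,(3) gives $\tau(2N)\ge\tau(N)+cN^{-(n+4)}$, so $T=\sup_N\tau(N)$ is positive.

Fix $t<T$. On $[0,t]$ the $\rho_k$ are uniformly bounded and equicontinuous for large $k$, and their fluxes are bounded in $L^2$. If $\Omega=\R$, testing with a cut-off function gives
\[
\int_{|x|\ge2R}\rho_k(s)\dd x\le\int_{|x|\ge R}\rho_{0,k}\dd x+C_tR^{-1/2}\qquad(s\le t),
\]
with $C_t$ independent of $k$ and $R$. Thus a diagonal subsequence converges to a limit $\rho$ in $L^1\cap L^\infty(\Omega_k)$, locally uniformly on $[0,T)$. By the interior estimates, the convergence is locally smooth on $\{\rho>0,\ t>0\}$. If $T<\infty$, then $\tau(N)<T$ and $\|\rho(\tau(N))\|_{L^\infty}=N$ for all large $N$, so $\rho$ is unbounded.

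\textbf{Step 3:} Consistency. On $\{\rho\le\delta\}\cap\{s\le t\}$ the flux $f_{1/k}(\rho_k)q_{k,x}$ has $L^2$ norm $O(\delta^{n/2})$ for large $k$. This gives $i)$. Property $ii)$ follows from the energy identity, the strong convergence in $L^4$ and lower semicontinuity. For $iii)$ we integrate Lemma~\ref{lem:entropy} over $[s,t]$. At time $s$ the entropy converges, because $\rho(s)>0$ on the support of $\zeta$. At time $t$ we use $G_\eta\ge G$ and Fatou's lemma.

\textbf{Step 4:} Bounds. Let $\rho$ be any maximal solution. If $M<M_c$ and $H(t)\ge4M_c^2M$, then Lemma~\ref{lem:trunc} and Corollary~\ref{cor:lower} give $(1-M^2/M_c^2)H(t)^3\le12M\mf[\rho_0]$. Hence $\rho$ is bounded and global. If $T<\infty$, Lemma~\ref{lem:holder}\,(3) gives $T-t\ge c\max\{H(t),H_*\}^{-(n+4)}$, which is the last claim.
\end{proof}

\section{Blow-up rate and profile}\label{sec:rate}

From now on $n\ge3/2$. The results of this section come from the following lower bound on the film that a peak leaves behind.

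\begin{prop}[Deposited film]\label{prop:film}
Let $\rho$ be a solution, $0\le s<t<T$ and $\lambda=H(s)\ge H_*$. Set
\[
\Lambda=\lambda^{n-1/2}\int_s^t\max\{H(\tau),\lambda\}^{9/2}\dd\tau .
\]
Then $\big|\{\rho(t)\ge\delta(\Lambda)\lambda\}\big|\ge c_1/\lambda$ for a constant $c_1>0$, where
\[
\delta(\Lambda)=c\,(1+\Lambda)^{-2/(2n-3)}\quad(n>3/2),\qquad\delta(\Lambda)=c\,e^{-C\Lambda}\quad(n=3/2).
\]
\end{prop}

\begin{proof}
Let $\rho(x_0,s)=\lambda$, and write $B_r=[x_0-r,x_0+r]$. By Lemma~\ref{lem:holder}\,(1), there is $c_1\le1/10$ such that $\rho(s)\ge\lambda/2$ on $B_{4r}$ for $r=c_1/\lambda$. Take $\zeta$ as in~\eqref{eq:zeta}, equal to one on $B_r$ and supported in $B_{4r}$. Conservation of mass gives
\[
\int\big(\rho^{11/2}+r^{-4}\rho^{3/2}\big)\dd x\le C\max\{H,\lambda\}^{9/2}.
\]
Moreover, $G(z/\lambda)-\lambda^{n-3/2}G(z)$ does not depend on $z$. Multiplying $iii)$ by $\lambda^{n-3/2}$, we therefore obtain
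\[
\int\zeta^4G\big(\rho(t)/\lambda\big)\dd x\le8rG(1/2)+C\Lambda/\lambda .
\]
Since $G(z)\ge-z$, the negative part of the integrand has integral at most $M/\lambda$. It follows that $\int_{B_r}G_+(\rho(t)/\lambda)\le C_1r(1+\Lambda)$. By Chebyshev's inequality, $G(\rho(t)/\lambda)\le C_1(1+\Lambda)$ on at least half of $B_r$. It remains to invert the decreasing function $G$.
\end{proof}

\subsection{Exclusion of the self-similar rate}

\begin{proof}[Proof of Theorem~\ref{thm:typeII}]
For large $k$, let $t_k$ be the first time at which $H=2^k$. Then $t_k\uparrow T$, and Theorem~\ref{thm:exist} gives $|\log(T-t_k)|\le Ck$. Put $\omega(k)=k^{n-3/2}$ if $n>3/2$, and $\omega(k)=\log k$ if $n=3/2$. Suppose that the upper limit in the theorem is smaller than some $N<\infty$. Then
\[
T-t_k\le CN\,2^{-k(n+4)}\omega(k)\qquad\text{for all large }k .
\]

\textbf{Step 1:} Each scale leaves a film. We apply Proposition~\ref{prop:film} with $s=t_k$ and any $t\in(t_k,T)$. Since $H\le2^{j+1}$ on $[t_j,t_{j+1}]$,
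\[
\Lambda\le2^{k(n-1/2)}\sum_{j\ge k}2^{9(j+1)/2}(T-t_j)\le CN\sum_{j\ge k}2^{-(j-k)(n-1/2)}\omega(j)\le CN\omega(k).
\]
Hence $\delta(\Lambda)\ge c'/k$, with $c'>0$ independent of $k$ and $t$. This holds for every $N$ if $n>3/2$, and for $N$ below a constant $c$ if $n=3/2$. Setting $b_k=c'2^k/k$, we have found $k_0\ge2$ such that
\[
\big|\{\rho(t)\ge b_k\}\big|\ge c_12^{-k}\qquad\text{for all }k>k_0\text{ and }t\in(t_k,T).
\]

\textbf{Step 2:} The films have infinite total mass. We have $b_k-b_{k-1}\ge b_k/4$ for $k\ge3$. The layer cake formula at a time $t\in(t_l,T)$ gives
\[
M\ge\sum_{k=k_0+1}^l(b_k-b_{k-1})\big|\{\rho(t)\ge b_k\}\big|\ge\frac{c'c_1}4\sum_{k=k_0+1}^l\frac1k .
\]
This is false for large $l$.
\end{proof}

\subsection{Convergence to critical droplets}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
\textbf{Step 1:} Times of small dissipation. We claim that $\md[\rho(t_j)]/H(t_j)^{n+7}\to0$ along some sequence $t_j\to T$. Otherwise $\md[\rho]\ge\theta H^{n+7}$ on an interval $(t_0,T)$, for some $\theta>0$. In this step constants may depend on $\theta$.

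Let $Y(t)=\int_0^t\md[\rho]\dd\tau$. Near $T$ we have $Y\le CH^3$ by Lemma~\ref{lem:holder}\,(1), so $Y'\ge cY^{(n+7)/3}$. Integrating up to $T$ gives $Y(t)\le C(T-t)^{-3/(n+4)}$. On the other hand, Lemma~\ref{lem:holder}\,(3), applied on $[t_0,t]$ with $\lambda=H(t)/2$, gives $Y(t)\ge cH(t)^3$ for $t$ near $T$. The blow-up would thus be of type I, contrary to Theorem~\ref{thm:typeII}.

Define $u_j(y)=H_j^{-1}\rho(y/H_j,t_j)$, on $\R$ or on a circle of length $H_j\to\infty$. Then
\[
\|u_j\|_{L^\infty}=1,\quad\|u_j\|_{L^1}=M,\quad\|u_j'\|_{L^2}\le C,\quad\md[u_j]\to0,\quad\limsup_j\mf[u_j]\le0 .
\]
We denote by $q_j$ and $S_j$ the corresponding functions $q$ and $S$.

\textbf{Step 2:} Every peak is a critical droplet. Let $y_j$ be points with $u_j(y_j)\to a>0$. Assume that, for each $b\in(0,a)$ and all large $j$, the point $y_j$ maximises $u_j$ in its component of $\{u_j>b\}$. We show that
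\begin{equation}\label{eq:conv}
u_j(y_j+\cdot)\to Q_a\qquad\text{uniformly on }[-\ell/a,\ell/a].
\end{equation}
Fix an admissible $\nu$ and $0<b<a/50$. For large $j$, Lemma~\ref{lem:peak} applies to every component of $\{u_j>b\}$ whose maximum $\lambda$ is at least $48b$, with $\eps=b/\lambda$. Outside these components $u_j\le48b$. The $H^1$ bound shows that $u_j\ge u_j(y_j)/2$ on an interval of length $ca^2$ around $y_j$. Adding up~\eqref{eq:peak}, we find
\[
3\mf[u_j]\ge ca^2S_j(y_j)_+-Cb,\qquad S_j(y_j)\ge-b .
\]
As $b$ is arbitrary, $\mf[u_j]\to0$ and $S_j(y_j)\to0$. Since $u_j'(y_j)=0$, it follows from~\eqref{eq:S} that $q_j(y_j)\to a^3/12$.

Let $U$ be a locally uniform limit of a subsequence of $u_j(y_j+\cdot)$, and let $J$ be the component of $\{U>0\}$ containing the origin. On compact subsets of $J$ we have $q_j'(y_j+\cdot)\to0$ in $L^2$, so $q_j(y_j+\cdot)\to a^3/12$ uniformly. Therefore $U''+U^3/3=a^3/12$ in $J$, with $U(0)=a$ and $U'(0)=0$. By uniqueness for this equation, $J=(-\ell/a,\ell/a)$ and $U=Q_a$ on $\bar J$. This proves~\eqref{eq:conv}.

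\textbf{Step 3:} Extraction. Let $y_j^1$ be a maximum point of $u_j$, so that~\eqref{eq:conv} holds with $a_1=1$. Suppose that~\eqref{eq:conv} holds for $(y_j^i,a_i)$, $i\le N$. Let $W_j$ be the union of the intervals $y_j^i+(-\ell/a_i,\ell/a_i)$, and let $y_j^{N+1}$ maximise $u_j$ outside $W_j$. Along a subsequence, $u_j(y_j^{N+1})\to a_{N+1}$. If $a_{N+1}=0$, we stop.

Otherwise, note that $u_j\to0$ at the endpoints of the intervals forming $W_j$. For each $b\in(0,a_{N+1})$ and large $j$, the component of $\{u_j>b\}$ through $y_j^{N+1}$ therefore avoids $W_j$. Hence Step 2 applies, and the new interval overlaps $W_j$ in a length $o(1)$. Each interval carries mass $M_c+o(1)$, so the process stops with $N\le M/M_c$. At that point $\|u_j-\sum_iQ_{a_i}(\cdot-y_j^i)\|_{L^\infty}\to0$, and scaling back gives the result.
\end{proof}

\subsection{Lifespan near the critical mass}
When the mass is almost critical, only its excess can be deposited.

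\begin{proof}[Proof of Theorem~\ref{thm:life}]
We take $\mu_*\le1/48$, so that $M\le2M_c$ and all constants depend only on $n$.

\textbf{Step 1:} Lower bound. Let $\lambda=H(0)$, and note that $\lambda\ge H_*$. Let $N\ge2$ be a constant to be fixed. If $H$ never reaches $N\lambda$, then $T=\infty$ and there is nothing to prove. Otherwise let $t$ be the first time at which it does. We apply Proposition~\ref{prop:film} on $[0,t]$, where $\Lambda\le N^{9/2}\lambda^{n+4}t$, and set
\[
b=\max\{\delta(\Lambda)\lambda,\ \inf\rho(t)\},\qquad m_b=\|(\rho(t)-b)_+\|_{L^1}.
\]
Whichever term attains the maximum, $|\{\rho(t)\ge b\}|\ge c_1/\lambda$. Hence $m_b\le M-c_1b/\lambda$.

Since $\mf[\rho(t)]\le0$, the bracket in~\eqref{eq:trunc} is at least one. This implies $m_b/M_c\ge1-4bM^2/(N\lambda)$. Combining the two bounds,
\[
c_1\frac b\lambda\le\mu+\frac{16M_c^3}N\cdot\frac b\lambda .
\]
The choice $N=32M_c^3/c_1$ yields $\delta(\Lambda)\le b/\lambda\le2\mu/c_1$, that is, $1+\Lambda\ge c\mu^{3/2-n}$. If $\mu_*$ is small, we conclude that $T>t\ge c\mu^{3/2-n}\lambda^{-(n+4)}$. This proves (1).

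\textbf{Step 2:} Upper bound. For the data in (2), formula~\eqref{eq:data} gives $\mf[\rho_0]\le-c\mu\lambda^3$, which is below $-K$ when $\mu\lambda^3$ is large. If $5/2<n\le17/4$, the exponent $\nu=n-1/2$ is admissible and at most $\sigma$. By~\eqref{eq:Tupper},
\[
T\le C\mu^{\sigma-\nu}(\mu\lambda^3)^{1-\sigma}=C\mu^{3/2-n}\lambda^{-(n+4)}.
\]
The matching lower bound is (1).
\end{proof}

\end{document}
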